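\documentclass[leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Half}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\met}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the characterization of OT manifolds]
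{A short proof of Kanda's characterization of Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of Kanda's theorems, which recover the
Oeljeklaus-Toma construction from a solvable Lie group and a lattice.
The argument also removes two hypotheses. As a result, every simply connected
two-step solvable Lie group with a lattice and a left-invariant non-Vaisman
locally conformally K\"ahler structure is associated to an Oeljeklaus-Toma
manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

An Oeljeklaus-Toma (OT) manifold is built from a number field and a group of
units \cite{OT05}, and it is the quotient of a solvable Lie group by a lattice
\cite{Kas13}. Kanda \cite{Kan25} proved a converse: for a class of solvable
groups, a left-invariant non-Vaisman locally conformally K\"ahler (LCK) metric
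and a lattice force the group to be of this arithmetic kind.

The proof in \cite{Kan25}, which is the only one known to us, calls on three
outside theorems. These are Mostow's theorem on nilradicals \cite{Mos54}, the
determination of the OT manifolds that carry LCK metrics \cite{DV23}, and the
classification of unimodular LCK Lie algebras with abelian complex structure
\cite{AO15}. We prove all four main results of \cite{Kan25} without them, using
little more than linear algebra and the transitivity of a Galois group on the
roots of an irreducible polynomial.

\subsection{Background}

\subsubsection{LCK solvmanifolds}

A Hermitian metric with fundamental form $\omega$ is \emph{LCK} if
$d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$, the \emph{Lee form}.
It is \emph{Vaisman} if $\theta$ is parallel. By a \emph{lattice} we mean a
discrete cocompact subgroup. Few solvable groups are known to have both a
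lattice and a left-invariant non-Vaisman LCK metric. Among the groups
$\R\ltimes\R^n$, this happens only for $n=3$ \cite{AO18}.

\subsubsection{OT manifolds and OT-like groups}

Let $s,t\ge1$. Let $K$ be a number field with real embeddings
$\sigma_1,\dots,\sigma_s$ and non-real embeddings
$\sigma_{s+1},\overline{\sigma_{s+1}},\dots,\sigma_{s+t},\overline{\sigma_{s+t}}$.
A group $U$ of totally positive units of $K$ is \emph{admissible} if
\[
\ell(u)=(\log\sigma_1(u),\dots,\log\sigma_s(u))
\]
maps $U$ isomorphically onto a lattice in $\R^s$. These data define the
\emph{OT manifold} $X(K,U)=(\Half^s\times\C^t)/(U\ltimes\mathcal O_K)$ of type
$(s,t)$, where $\Half$ is the upper half-plane. It is \emph{of simple type} if
$\Q(U)=K$. By \cite{OT05}, \cite{Vul14}, \cite{Dub14} and \cite{DV23}, it has an
LCK metric exactly when $t=1$.

Throughout, we regard $V=\R^s\times\C^t$ as a \emph{ring} under coordinatewise
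multiplication. In these terms the definitions of \cite{Kan25} read as follows.

\begin{definition}
For $C=(c_{ij})\in\Mat_{t\times s}(\C)$ with $\sum_i\Re c_{ij}=-1/2$ for every
$j$, put
\[
\phi(x)=\bigl(e^{x_1},\dots,e^{x_s},e^{(Cx)_1},\dots,e^{(Cx)_t}\bigr)\in V^\times
\qquad(x\in\R^s).
\]
Let $G_C=\R^s\ltimes V$, with product $(x,y)(x',y')=(x+x',\,y+\phi(x)y')$.
A Lie group isomorphic to some $G_C$ is \emph{OT-like} of type $(s,t)$. It is
\emph{LCK OT-like} if $C$ can be chosen with all $\Re c_{ij}=-1/(2t)$. It is
\emph{associated to} $X(K,U)$ if $C$ can be chosen so that
\begin{equation}\label{Equ:associated}
(\sigma_1(u),\dots,\sigma_{s+t}(u))=\phi(\ell(u))\qquad\text{for all }u\in U.
\end{equation}
A lattice $\Gamma\subset G_C$ is \emph{of simple type} if its conjugation action
on $(\Gamma\cap V)\otimes_\Z\Q$ is irreducible.
\end{definition}

When \eqref{Equ:associated} holds, $X(K,U)$ is the quotient of $G_C$ by a
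lattice \cite{Kas13}.

\subsection{Results}

The first two statements are \cite[Theorems 1.3 and 1.4]{Kan25}.

\begin{theorem}[= Theorem \ref{Thm:simple}]\label{Thm:A}
An OT-like Lie group of type $(s,t)$ with a lattice of simple type is associated
to an OT manifold of type $(s,t)$ and of simple type.
\end{theorem}

\begin{theorem}[= Theorem \ref{Thm:LCK}]\label{Thm:B}
An LCK OT-like Lie group of type $(s,t)$ with a lattice has $t=1$, and it is
associated to an OT manifold of type $(s,1)$ and of simple type.
\end{theorem}

A Lie algebra $\fg$, or a connected group with this Lie algebra, is
\emph{two-step solvable} if $[\fg,\fg]$ is abelian. This class contains the
semidirect products $\R^m\ltimes\R^n$, called meta-abelian in \cite{Kan25}.

\begin{theorem}[= Theorem \ref{Thm:algebra}]\label{Thm:C}
A unimodular two-step solvable Lie algebra with a non-Vaisman LCK structure is
the Lie algebra of an LCK OT-like group. Up to isomorphism and scaling, the
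structure is the standard one.
\end{theorem}

In \cite[Theorem 1.5]{Kan25} this is proved when $\fg=\R^m\ltimes\R^n$ and
$\R^n+J\R^n=\fg$. Since we need neither assumption, we obtain the following
statement, which for $G=\R^m\ltimes\R^n$ with $m\le2$ is
\cite[Theorem 1.6]{Kan25}.

\begin{theorem}[= Corollary \ref{Cor:group}]\label{Thm:D}
A simply connected two-step solvable Lie group $G$ with a lattice and a
left-invariant non-Vaisman LCK structure is associated to an OT manifold of some
type $(s,1)$. If $G=\R^m\ltimes\R^n$, then $s=m$ and $n=m+2$.
\end{theorem}

\subsection{Strategy of the proof}

For Theorem \ref{Thm:A}, the field is spanned by the linear parts of the
lattice, as in \cite{Kan25}, where the core idea is credited to J.~Koizumi.
We form this span inside the ring $V$, and not in a matrix algebra. Division by
one lattice vector shows that it is a field of the right degree, and its
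embeddings are simply the coordinates of $V$. The structure of Artinian rings,
the Minkowski isomorphism and the automorphisms of a product of fields then play
no role. The use of a cyclic vector is familiar from the study of commuting toral
automorphisms (cf.\ \cite{KKS02}, \cite{EL21}). Mostow's theorem is replaced by
the remark that a commutative group of maps $w\mapsto aw+c$ cannot act
cocompactly on $\Half$.

For Theorem \ref{Thm:B}, we take the lattice element that Kanda uses to prove
simplicity, and notice that it also gives $t=1$. Its largest eigenvalue is a
Pisot number, and Smyth \cite{Smy75} showed that two distinct conjugates of a
Pisot number with equal modulus are complex conjugates. We include the few lines
that prove the case we need. The Galois step in them also occurs in \cite{DV23}
and \cite[Appendix A]{Kan25}. There it is applied to all units of full degree,
and is combined with a covering by hyperplanes and a separate treatment of
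subfields.

For Theorem \ref{Thm:C}, we keep three ideas of \cite[Section 5]{Kan25}: the
splitting $\fk\oplus\fa$, the scalar action of the Lee vector on $\fk$, and the
positivity of a trace form. We apply them to $[\fg,\fg]$, where the Lee form
vanishes automatically, so the case that required the classification in
\cite{AO15} never arises. The separate computations on $\fk$ become
substitutions into two identities for the product $xy=-[Jx,y]$. This product
comes from the theory of abelian complex structures \cite{ABD12}. For such
structures, the relations $JA\in[\fg,\fg]$ and $[X,JX]=JA$ used below appear in
\cite[Section 5]{AO15}. One application of the Jacobi identity removes the
hypothesis $\R^n+J\R^n=\fg$.

\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{Sec:prelim} proves a lemma on lattices and fixes the notation
for LCK Lie algebras.
\item Section \ref{Sec:field} proves Theorems \ref{Thm:A} and \ref{Thm:B}.
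\item Section \ref{Sec:algebra} proves Theorems \ref{Thm:C} and \ref{Thm:D}.
\end{itemize}

\section{Preliminaries}\label{Sec:prelim}

\subsection{Lattices in OT-like Lie groups}

Let $\Gamma$ be a lattice in $G_C$ and let $p\colon G_C\to\R^s$ be the
projection. Put $\Gamma_0=\Gamma\cap V$ and $\Gamma_1=p(\Gamma)$. Conjugation by
$(x,y)$ acts on $V$ as multiplication by $\phi(x)$, so
$\phi(x)\Gamma_0=\Gamma_0$ for all $x\in\Gamma_1$.

\begin{lemma}\label{Lem:lattice}
$\Gamma_1$ is a lattice in $\R^s$, and $\Gamma_0$ is a lattice in $V$.
\end{lemma}

\begin{proof}
Fix $j\le s$. The group $G_C$ acts transitively on $\Half$ by
$w\mapsto e^{x_j}w+y_j$, so every $\Gamma$-invariant continuous function on
$\Half$ is bounded. A commutative group of such maps either consists of
translations and preserves $\Im w$, or has a common fixed point $c\in\R$ and
preserves $(\Re w-c)/\Im w$. Both functions are unbounded. Hence some commutator
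of elements of $\Gamma$ acts non-trivially, and it is an element $v\in\Gamma_0$
with $v_j\ne0$. If $x\in\Gamma_1$ is close enough to $0$, the discreteness of
$\Gamma_0$ gives $\phi(x)v=v$, so $x_j=0$. As $j$ was arbitrary, $\Gamma_1$ is
discrete.

Write $G_C=\Gamma F$ with $F$ compact. Then $\R^s=\Gamma_1+p(F)$, so $\Gamma_1$
is a lattice. If $\gamma\in\Gamma$ and $\gamma F$ meets $V$, then $p(\gamma)$
lies in the finite set $\Gamma_1\cap(-p(F))$. Thus $V=\Gamma_0+(SF\cap V)$ for a
finite set $S\subset\Gamma$, and $\Gamma_0$ is a lattice too.
\end{proof}

\subsection{LCK structures on Lie algebras}

A left-invariant LCK structure on a group with Lie algebra $\fg$ amounts to a
complex structure $J$ on $\fg$, a $J$-invariant inner product, and a form
$\theta\in\fg^*$ vanishing on $[\fg,\fg]$, such that
\begin{gather}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],\label{Equ:N}\\
\sum_{\mathrm{cyclic}}\omega(X,[Y,Z])
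=\sum_{\mathrm{cyclic}}\theta(X)\,\omega(Y,Z),\label{Equ:LCK}
\end{gather}
where $\omega(X,Y)=\met{JX}{Y}$. The \emph{Lee vector} $A$ is given by
$\theta=\met{A}{\cdot}$. By the Koszul formula, the structure is Vaisman exactly
when $\ad_A$ is skew-symmetric. In particular, $A$ is not central in the
non-Vaisman case.

The Lie algebra of $G_C$ is $\fg_C=\R^s\ltimes(\R^s\oplus\C^t)$. Let $(u_j)$ and
$(v_j)$ be the standard bases of the two copies of $\R^s$. Then
$[u_i,v_j]=\delta_{ij}v_j$, and $u_j$ acts on $\C^t$ by
$\mathrm{diag}(c_{1j},\dots,c_{tj})$. When all $\Re c_{ij}=-1/(2t)$, the
\emph{standard} LCK structure (\cite{Kas13}, \cite{Kan25}) makes the three
summands orthogonal, is the usual Hermitian structure on $\C^t$, and satisfies
\[
Ju_j=v_j,\qquad \met{u_i}{u_j}=\met{v_i}{v_j}=1+t\delta_{ij}.
\]

\section{Construction of the number field from a lattice}\label{Sec:field}

Let $\Gamma\subset G_C$ be a lattice and put $n=s+2t$. By Lemma
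\ref{Lem:lattice}, the space $\Q\Gamma_0\simeq\Gamma_0\otimes_\Z\Q$ has dimension
$n$ over $\Q$ and spans $V$ over $\R$.

\begin{theorem}\label{Thm:simple}
If $\Gamma$ is of simple type, then $G_C$ is associated to an OT manifold of type
$(s,t)$ and of simple type.
\end{theorem}

\begin{proof}
Let $U=\phi(\Gamma_1)\subset V^\times$ and let $K$ be its $\Q$-span, a subring of
$V$. Take $0\ne v\in\Gamma_0$. Irreducibility gives $Kv=\Q\Gamma_0$. Taking real
spans, we get $Vv=V$. So $v$ is invertible in $V$ and
\[
K=v^{-1}\,\Q\Gamma_0 .
\]
Hence $K$ has dimension $n$ over $\Q$, spans $V$ over $\R$, and is irreducible
under $U$. Every ideal of $K$ is $U$-invariant, so $K$ is a field, and
$K=\Q(U)$.

The $s+t$ coordinates of $V$ and the conjugates of the last $t$ are $n$ distinct
homomorphisms of $\R$-algebras $V\to\C$. They remain distinct on $K$, because $K$
spans $V$. So they are all the embeddings of $K$, and exactly the first $s$ are
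real. Let $\sigma_i$ be the $i$-th coordinate.

Each element of the group $U$ preserves $\Gamma_0\simeq\Z^n$, so it is an
algebraic integer by the Cayley-Hamilton theorem. Thus $U$ consists of units, and
they are totally positive by the definition of $\phi$. Finally,
$\ell(\phi(x))=x$ for $x\in\Gamma_1$. This shows both that $U$ is admissible and
that \eqref{Equ:associated} holds.
\end{proof}

\begin{theorem}\label{Thm:LCK}
If all $\Re c_{ij}=-1/(2t)$, then $\Gamma$ is of simple type and $t=1$. Hence
$G_C$ is associated to an OT manifold of type $(s,1)$ and of simple type.
\end{theorem}

\begin{proof}
The inequalities $x_1+\dots+x_s>0$ and $x_j<0$ $(2\le j\le s)$ define a non-empty
open cone, which must contain a point $x$ of the lattice $\Gamma_1$. Let
$P\in\Z[T]$ be the characteristic polynomial of multiplication by $\phi(x)$ on
$\Gamma_0$. Its roots $\alpha_1,\dots,\alpha_n$ are $e^{x_1},\dots,e^{x_s}$
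together with $t$ conjugate pairs, all of modulus $e^{-(x_1+\dots+x_s)/(2t)}$.
Therefore
\[
\alpha_1\cdots\alpha_n=1,\qquad 0<|\alpha_i|<1\quad(i\ge2).
\]
A non-constant monic factor of $P$ in $\Z[T]$ has a non-zero integer as its
constant term, so it vanishes at the simple root $\alpha_1$. Thus $P$ is
irreducible over $\Z$, hence over $\Q$, and $\Gamma$ is of simple type.

If $t\ge2$, two of the conjugate pairs give a relation
$\alpha_a\alpha_b=\alpha_c\alpha_d$ among four distinct roots. The Galois group
of $P$ permutes the roots transitively, so there is such a relation with $a=1$.
This is impossible, since
\[
|\alpha_1\alpha_b|=\prod_{i\ne1,b}|\alpha_i|^{-1}>1>|\alpha_c\alpha_d|.
\]
So $t=1$, and Theorem \ref{Thm:simple} gives the last assertion.
\end{proof}

\section{LCK structures of two-step solvable Lie algebras}\label{Sec:algebra}

\begin{theorem}\label{Thm:algebra}
Let $\fg$ be a unimodular two-step solvable Lie algebra with a non-Vaisman LCK
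structure. After a scaling of the metric, it is isomorphic to some $\fg_C$ with
all $\Re c_{ij}=-1/(2t)$, equipped with the standard structure. If
$\fg=\R^m\ltimes\R^n$, then $m=s$ and $n=s+2t$.
\end{theorem}

Put $\fn=[\fg,\fg]$. The operators $\ad_X|_\fn$ $(X\in\fg)$ commute because $\fn$
is abelian, and they are traceless because $\fg$ is unimodular. Let
$\fa=\fn\cap J\fn$, and let $\fk$ be its orthogonal complement in $\fn$. As $\fa$
is $J$-invariant, $\fk$ is also its $\omega$-orthogonal complement in $\fn$. Set
$s=\dim\fk$, $2t=\dim\fa$ and $b=JA\neq0$. For $x,y\in\fn$ we write
\[
\hat x=-Jx,\qquad xy=L_xy=[\hat x,y],\qquad \tau(x)=\theta(\hat x)=\met{b}{x}.
\]
For $x,y,z\in\fn$, equation \eqref{Equ:N} at $(x,y)$ and equation
\eqref{Equ:LCK} at $(\hat x,y,z)$ become
\begin{gather}
J[\hat x,\hat y]=xy-yx,\label{Equ:comm}\\
\omega(xy,z)+\omega(y,xz)=-\tau(x)\,\omega(y,z).\label{Equ:conf}
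\end{gather}

\begin{lemma}[cf.\ {\cite[Section 5]{Kan25}, \cite[Section 2]{FG26}}]
\label{Lem:product}
The following statements hold.
\begin{itemize}
\item[(i)] $b\in\fk$. In particular, $s\ge1$.
\item[(ii)] Each $L_x$ preserves $\fa$ and $\fk$. The operator $L_x+\tau(x)/2$ is
skew-Hermitian on $\fa$, and $\tr(L_x|_\fk)=t\,\tau(x)$.
\item[(iii)] For $x,y,z\in\fk$ we have $xy=yx$, $[\hat x,\hat y]=0$ and
\begin{equation}\label{Equ:key}
\met{x}{yz}-\met{y}{xz}=\tau(x)\met{y}{z}-\tau(y)\met{x}{z}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\fg$ is unimodular and not abelian, $\dim\fg=2N\ge4$ and every
$(2N-1)$-form is closed. A form $\alpha\in\fg^*$ vanishing on $\fn$ is closed,
and $\theta=-\omega(b,\cdot)$. Hence
\[
0=d(\alpha\wedge\omega^{N-1})=-(N-1)\,\alpha\wedge\theta\wedge\omega^{N-1}
=\tfrac{N-1}{N}\,\alpha(b)\,\omega^N .
\]
So $b\in\fn$. Moreover $\met{b}{\fa}=\theta(J\fa)=0$.

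(ii) If $y\in\fa$, then $\hat y\in\fn$ and $yx=0$, so \eqref{Equ:comm} reads
$L_xJy=JL_xy$. Thus $L_x$ preserves $\fa$ and is complex linear on it. Now
\eqref{Equ:conf} shows that $L_x$ preserves $\fk$ and that $L_x+\tau(x)/2$ is
skew-Hermitian on $\fa$. So the real trace of $L_x$ on $\fa$ is $-t\,\tau(x)$,
while its trace on $\fn$ is zero.

(iii) By \eqref{Equ:comm} and (ii), $J[\hat x,\hat y]=xy-yx$ lies in
$J\fn\cap\fk=0$. Equation \eqref{Equ:key} is then \eqref{Equ:LCK} at
$(\hat x,\hat y,z)$.
\end{proof}

\begin{lemma}\label{Lem:scalar}
$L_b$ acts on $\fk$ as the scalar $\lambda=t|b|^2/s$. Moreover,
$\omega(\fk,\fn)=0$ and
\begin{equation}\label{Equ:metric}
\tau(yz)+\tau(y)\tau(z)=(\lambda+|b|^2)\met{y}{z}\qquad(y,z\in\fk).
\end{equation}
\end{lemma}

\begin{proof}
Setting $z=b$ in \eqref{Equ:key} shows that $L_b|_\fk$ is symmetric. Its
eigenspaces are mutually orthogonal and are preserved by every $L_x$. Choose an
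eigenvector $x$ with $\tau(x)\ne0$. If $y$ lies in another eigenspace, then
$yy\perp x$ and $xy=yx\perp y$, so \eqref{Equ:key} with $z=y$ gives
$\tau(x)|y|^2=0$. Hence there is only one eigenvalue, and the trace formula in
Lemma \ref{Lem:product} shows that it is $\lambda$.

Now set $x=b$. Equation \eqref{Equ:conf} gives $(2\lambda+|b|^2)\,\omega|_\fk=0$,
so $\omega(\fk,\fn)=0$. Equation \eqref{Equ:key} gives \eqref{Equ:metric}.
\end{proof}

\begin{lemma}\label{Lem:span}
We have $t\ge1$, and $\fg$ is the orthogonal sum $J\fk\oplus\fk\oplus\fa$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:scalar} the three summands are orthogonal. Let $\fp$ be the
orthogonal complement of their sum. It is $J$-invariant, $\omega(\fp,\fn)=0$, and
$\theta(\fp)=0$ because $A=\hat b\in J\fk$. For $X\in\fp$, $y\in\fk$ and
$Z\in\fg$, equation \eqref{Equ:LCK} at $(Z,X,y)$ and at $(Z,X,JX)$ therefore
reduces to $\omega(Z,[X,y])=0$ and $\omega(Z,[X,JX])=|X|^2\theta(Z)$. That is,
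\[
[\fp,\fk]=0,\qquad [X,JX]=|X|^2\,b\quad(X\in\fp).
\]

Suppose that $t=0$. Then $\lambda=0$, so $A$ commutes with $J\fk\oplus\fk$. For
$X\in\fp$, equation \eqref{Equ:N} at $(A,X)$ gives $[A,X]=-J[A,JX]\in\fa=0$.
Thus $A$ is central, contrary to the non-Vaisman hypothesis. Hence $t\ge1$ and
$\lambda>0$.

The eigenvalues of $L_b$ on $\fa$ have real part $-|b|^2/2$, so
$\fa=(L_b-\lambda)\fn$. Every $\ad_X|_\fn$ commutes with $L_b$ and therefore
preserves $\fa$. Consequently $[\fp,\fn]\subset\fa$. For $X\in\fp$, the Jacobi
identity now yields
\[
\lambda|X|^2\,b=[A,[X,JX]]=[[A,X],JX]+[X,[A,JX]]\in\fa .
\]
Since $0\ne\lambda b\in\fk$, we conclude that $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:algebra}]
By \eqref{Equ:metric} and the Cauchy-Schwarz inequality,
$\tau(yy)\ge\lambda|y|^2$ on $\fk$. So $\tau(yz)$ is an inner product on $\fk$.
The operators $L_x$ commute and $yz=zy$, so $x(yz)$ is symmetric in
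$x,y,z\in\fk$. Hence the operators $L_x|_\fk$ $(x\in\fk)$ are self-adjoint for
this inner product, and they have a common eigenbasis $v_1,\dots,v_s$.

For $i\ne j$ we have $v_iv_j\in\R v_i\cap\R v_j=0$. Since $\tau(v_jv_j)>0$, we
can normalize $v_j$ so that $v_jv_j=v_j$. The trace formula then gives
$\tau(v_j)=1/t$. With $u_j=\hat v_j$, we obtain
\[
Ju_j=v_j,\qquad [u_i,u_j]=0,\qquad [u_i,v_j]=\delta_{ij}v_j,\qquad
\met{v_i}{v_j}=\frac{1+t\delta_{ij}}{t^2(\lambda+|b|^2)},
\]
where the last equality is \eqref{Equ:metric}. Scale the metric so that
$\met{v_i}{v_j}=1+t\delta_{ij}$. The commuting skew-Hermitian operators
$\ad_{u_j}+1/(2t)$ on $\fa$ have a common unitary eigenbasis. In this basis
$\ad_{u_j}|_\fa=\mathrm{diag}(c_{1j},\dots,c_{tj})$ with $\Re c_{ij}=-1/(2t)$.
By Lemma \ref{Lem:span}, this identifies $\fg$ with $\fg_C$ and its structure
with the standard one.

If $\fg=\R^m\ltimes\R^n$, then $\R^n$ is abelian and contains $\fn$. The brackets
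above show that $\fn$ is its own centralizer. Hence $\R^n=\fn$, so $n=s+2t$ and
$m=s$.
\end{proof}

\begin{corollary}\label{Cor:group}
Let $G$ be a simply connected two-step solvable Lie group with a lattice and a
left-invariant non-Vaisman LCK structure. Then $G$ is associated to an OT manifold
of some type $(s,1)$ and of simple type, and the structure is standard up to
isomorphism and scaling. If $G=\R^m\ltimes\R^n$, then $s=m$ and $n=m+2$.
\end{corollary}

\begin{proof}
A Lie group with a lattice is unimodular \cite[Lemma 6.2]{Mil76}. Apply Theorem
\ref{Thm:algebra} and then Theorem \ref{Thm:LCK}.
\end{proof}

\end{document}
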